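\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Exact equivalences between more precise pair correlation and primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Riemann Hypothesis, Chan showed that the two-term formulas for Montgomery's function $F(X,T)$ and for two second moments of primes in short intervals imply one another, with a loss in the error term. We prove two equivalences that lose nothing. One is for smooth averages. The other keeps the sharp cut-offs and holds in mean square over long ranges of $X$. We also show that the three pointwise formulas are logically independent for general sequences of ordinates.
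\end{abstract}

\section{Introduction}

Assume the Riemann Hypothesis (RH), and write $\rho=\frac12+i\gamma$ for the non-trivial zeros of $\zeta(s)$. Montgomery \cite{M} introduced
$$F(X,T)=\sum_{0<\gamma,\gamma'\le T}X^{i(\gamma-\gamma')}w(\gamma-\gamma'),\qquad w(u)=\frac4{4+u^2}.$$
Throughout, $L=\log T$. His asymptotic formula (see also \cite{GM}) gives
\begin{equation}\label{mont}
F(X,T)\ll TL+TL^2X^{-2}\qquad(1\le X\le T).
\end{equation}
His Strong Pair Correlation Conjecture says that $F(X,T)\sim TL/2\pi$ for $T\le X\le T^A$ and every fixed $A$. Goldston and Montgomery \cite{GM} proved it equivalent to an asymptotic formula for the variance of primes in short intervals.

After Montgomery and Soundararajan \cite{MS} predicted a second main term for that variance, Chan \cite{C} compared the following statements. Let $B=-C_0-\log2\pi$, with $C_0$ Euler's constant, and $D=-1-\log2\pi$. Put $h=X/T$ and $\delta=1/T$. Each statement is meant uniformly for $X^\epsilon\le T\le X^{1-\epsilon}$, for every $\epsilon>0$.
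\begin{align*}
\text{(a)}\quad&\int_1^X(\psi(x+h)-\psi(x)-h)^2\,dx=hX\,(L+B+o(1)),\\
\text{(b)}\quad&\int_1^X(\psi(x+\delta x)-\psi(x)-\delta x)^2\,dx=\tfrac12\delta X^2(L+B+1+o(1)),\\
\text{(c)}\quad&F(X,T)=\frac T{2\pi}(L+D+o(1)).
\end{align*}
Chan calls them ``equivalent'' only in quotation marks. He must assume an error $O(L^{-5})$ or $O(L^{-8})$ in place of $o(1)$, and he recovers $O(L^{-1})$. Languasco, Perelli and Zaccagnini \cite{LPZ} reduced the loss to roughly a square root from (c) to (b), and a cube root from (b) to (c). Bui, Keating and Smith \cite{BKS} treated the Selberg class, with a cube root between (a) and (b). As noted in \cite{Z}, it has seemed necessary to assume more than one concludes.

We show that the loss disappears in two averaged senses, and that for general sequences it does not disappear pointwise.
\begin{enumerate}
\item After a smooth average over bounded multiples of $X$ and $T$, the statements (a), (b), (c) are exactly equivalent (Theorem \ref{mean}). Hence each of them, as it stands, implies the others once $X$ and $T$ are moved by factors $1+o(1)$.

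\item Let (d) be the statement (c) together with $X\,\partial F/\partial X=o(T)$, and fix $\kappa>4$. In mean square over $T^2\le X\le\exp(L^\kappa)$, and with no smoothing, (a), (b), (d) are exactly equivalent. Each then gives all four formulas for almost all $X$ in every longer range (Theorem \ref{square} and Corollary \ref{long}).

\item Suppose that RH, the Strong Pair Correlation Conjecture and (a), (b), (c) all hold. One can move each $\gamma$ by at most $(\log\gamma)^{-3/2}\log\log\gamma$ so that any prescribed subset of (a), (b), (c) becomes false while the rest stay true (Theorem \ref{indep}). Here $\psi$ is redefined by the explicit formula. Unconditionally, all eight possibilities occur among sequences obeying the Riemann--von Mangoldt formula.
\end{enumerate}
As a by-product, an error $o(1/L)$ suffices for the pointwise implications between (a) and (b) and between (b) and (c) (Theorem \ref{point}).

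We do not decide the literal equivalence of (a), (b), (c) for $\zeta(s)$ itself. The third result shows that it cannot follow from the explicit formula and the Riemann--von Mangoldt formula alone.

The second result replaces the Tauberian step by the positivity of Fourier coefficients, as in the majorant principle of \cite[Ch.~7]{M2}. De la Bret\`eche and Fiorilli \cite{BF} used such positivity for lower bounds on moments. The link between long averages and simple zeros goes back to Gallagher and Mueller \cite{GaM}. Random sequences were used as counterexamples to a different question on zeros in \cite{LR}.

\section{Preparation for the equivalences}

Call a sequence $\gamma_n\ge1$ ($n\ge1$) \emph{admissible} if its counting function satisfies
$$N(t)=N_0(t)+O(\log(t+2)),\qquad N_0(t)=\frac t{2\pi}\log\frac t{2\pi e}.$$
We work with any such sequence unless $\zeta$ is mentioned. Put $\gamma_{-n}=-\gamma_n$, and let sums run over both signs. Define
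$$P(x)=-\sum_\gamma\frac{x^\rho}\rho,\qquad f(x,h)=P(x+h)-P(x),\qquad V(X,h)=\int_0^Xf(x,h)^2dx.$$
By Lemma \ref{sieve} below, the series converges in mean square and $\int_0^ZP^2\ll Z^2$. For $X>0$ and $T\ge2$ define $E_i=E_i(X,T)$ by
$$E_a+m_a=\frac{V(X,h)}{hX},\quad E_b+m_b=\frac2{\delta X^2}\int_0^Xf(x,\delta x)^2dx,\quad E_c+m_c=\frac{2\pi}TF(X,T),$$
where $m_a=L+B$, $m_b=L+B+1$ and $m_c=L+D$.

For $\zeta$ under RH, $P(x)=\psi(x)-x+\log2\pi+\frac12\log(1-x^{-2})$ for almost all $x>1$. By Cauchy's inequality, the $E_i$ then differ by $O(1/T)$ from the errors in (a), (b), (c) when $T\le X$. So in general we let (a), (b), (c) mean that the corresponding $E_i$ is $o(1)$ in the stated range.

Let
$$a_\delta(t)=\frac{(1+\delta)^{1/2+it}-1}{1/2+it}=\int_0^{\log(1+\delta)}e^{(1/2+it)s}ds,\qquad b_\delta(t)=\frac{2\sin(\delta t/2)}t.$$
For $\delta=1/T\le1$,
\begin{equation}\label{abound}
a_\delta(t)\ll\frac1{T+|t|},\qquad a_\delta'(t)\ll\frac\delta{T+|t|},
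\end{equation}
and $|a_\delta(t)|-|b_\delta(t)|\ll\min(\delta^2,1/|t|)$. The integrals of $(\sin y/y)^2$ and of $(\sin y/y)^2\log y$ over $(0,\infty)$ are $\frac\pi2$ and $\frac\pi2(1-C_0-\log2)$. Hence
\begin{equation}\label{main}
\frac2\delta\int_0^\infty b_\delta^2\,dN_0=\log\frac1\delta+B+1.
\end{equation}
With $u=\log X$, our three quantities have the common form
\begin{equation}\label{form}
E_i+m_i=\int\Big|\sum_\gamma\alpha(v,\gamma)e^{i\gamma v}\Big|^2d\mu(v),
\end{equation}
where
$$\begin{array}{lll}
i=a:& d\mu=e^{v-u}1_{v\le u}\,dv,&\alpha=\delta^{-1/2}a_\delta(\gamma)\text{ with }\delta=e^{u-v}/T,\\
i=b:& d\mu=2e^{2(v-u)}1_{v\le u}\,dv,&\alpha=\delta^{-1/2}a_\delta(\gamma)\text{ with }\delta=1/T,\\
i=c:& d\mu=e^{-2|v-u|}dv,&\alpha=(2\pi/T)^{1/2}1_{(0,T]}(\gamma).
\end{array}$$

\begin{lemma}\label{sieve}
For real $\xi_\nu$ and an interval $I$ of length at least $U>0$,
$$\frac1{|I|}\int_I\Big|\sum_\nu c_\nu e^{i\xi_\nu v}\Big|^2dv\ll\sum_k\Big(\sum_{\lfloor U\xi_\nu\rfloor=k}|c_\nu|\Big)^2.$$
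In particular $\int_u^{u+1}|\sum c_\gamma e^{i\gamma v}|^2dv\ll\sum|c_\gamma|^2\log(|\gamma|+2)$.
\end{lemma}

Proof: Majorize each interval of length $U$ by a Fej\'er kernel with frequencies in $[-1/U,1/U]$, and expand the square.

\begin{lemma}\label{trivial}
In each of the three cases the following hold.

(i) If $|c_\gamma|\le1$, then $\int|\sum c_\gamma\alpha(v,\gamma)e^{i\gamma v}|^2d\mu\ll L^2$. In particular $E_i\ll L^2$. If also $c_\gamma=0$ for $T/H\le|\gamma|\le TH$, where $2\le H\le T$, the integral is $\ll L^2H^{-1/2}$.

(ii) $\int\sum|\alpha(v,\gamma)|^2d\mu=m_i+O(L^4/T)$.
\end{lemma}

Proof: Part (i) follows from Lemma \ref{sieve} when $i=b,c$. For $i=a$ we follow Saffari and Vaughan \cite{SV}, with the $c_\gamma$ inserted in $P$. Averaging $f(x,h)^2\le2f(x,y)^2+2f(x+y,h-y)^2$ gives
\begin{equation}\label{SVineq}
V(X,h)\ll\frac1h\int_0^{2X}\int_{h/3}^{2h/3}f(x,y)^2\,dy\,dx.
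\end{equation}
The range $x\le h$ contributes $O(h^2)$. For $x\asymp2^{-k}X$, put $y=\delta x$ and use Lemma \ref{sieve}. This range contributes $O(2^{-k}hXL^2)$, with an extra factor $\min(1,2^k/H)$ in the second assertion. Summing over $k$ proves (i).

By partial summation and (\ref{main}),
$$\delta^{-1}\sum|a_\delta(\gamma)|^2=\log\frac1\delta+B+1+O\Big(\delta\log^3\frac2\delta\Big)\qquad(\delta\le1),$$
and the sum is $O(1)$ for $\delta>1$. Integration against $\mu$ gives (ii) for $i=a,b$. For $i=c$ it is the formula for $N(T)$.

\medskip
Now put
$$M(u,t)=\sum_{0<\gamma\le t}\sum_{\gamma'}w(\gamma-\gamma')\cos((\gamma-\gamma')u),\qquad R(u,t)=M(u,t)-N_0(t).$$
The pairs with just one member in $(t_1,t_2]$ have total weight $O(\log^3(t_2+2))$. The pairs with both members there give a non-negative sum. Therefore, for $2\le t\le t'$,
\begin{equation}\label{R}
R(u,t)=\frac t{2\pi}E_c(e^u,t)+O(\log^3t),\qquad M(u,t')-M(u,t)\ge-O(\log^3t').
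\end{equation}
A bar will denote convolution in $v$ with $e^{-2|v|}$. This operation is inverted by $1-\frac14\partial_v^2$. For $\delta=e^{-r}$ let
$$q(v,r)=\delta^{-1}\Big|\sum_\gamma a_\delta(\gamma)e^{i\gamma v}\Big|^2-r-B-1.$$
The next lemma is a variant of \cite[Lemma 10]{GM}.

\begin{lemma}\label{link}
If $a(t)$ satisfies the bounds (\ref{abound}) and $|a|$ is even, then
$$\int e^{-2|v-u|}\Big|\sum_\gamma a(\gamma)e^{i\gamma v}\Big|^2dv=2\int_0^\infty|a(t)|^2dM(u,t)+O(L^3/T^2).$$
Consequently, for $\delta=e^{-r}\le\frac12$,
\begin{equation}\label{qR}
\bar q(u,r)=\frac2\delta\int_0^\infty b_\delta(t)^2\,dR(u,t)+O\Big(\delta\log^3\frac1\delta\Big).
\end{equation}
\end{lemma}

Proof: With $\xi=\gamma-\gamma'$, the left side is $\sum a(\gamma)\overline{a(\gamma')}w(\xi)e^{i\xi u}$. Replacing $a(\gamma)\overline{a(\gamma')}$ by $\frac12(|a(\gamma)|^2+|a(\gamma')|^2)$ gives the main term. The change is $O(\delta|\xi|(T+|\gamma|)^{-2})$ if $|\xi|\le T$, and $O(|a(\gamma)|^2+|a(\gamma')|^2)$ otherwise. Against $w(\xi)$ these sum to $O(L^3/T^2)$. For (\ref{qR}), replace $|a_\delta|$ by $|b_\delta|$ at the same cost and subtract (\ref{main}).

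\medskip
As in \cite[Lemma 3]{GM}, the transform in (\ref{qR}) can be inverted. Let $\phi$ be smooth on $[0,\infty)$, compactly supported, and constant near $0$. Fourier inversion for $t^2\phi(|t|)$ gives
\begin{equation}\label{invert}
\phi(t)=\int_0^\infty k(\delta)b_\delta(t)^2d\delta,\qquad k(\delta)=-\frac1\pi\int_0^\infty t^2\phi(t)\cos(\delta t)\,dt.
\end{equation}
For $\delta\ge\frac18$ we shall use only the trivial bound $\int b_\delta^2\,dR\ll\delta^2$.

Finally write $\tilde E_i(v,r)=E_i(e^v,e^r)$. By (\ref{form}),
\begin{equation}\label{Eq}
\tilde E_a(v,r)=\int_0^\infty e^{-s}q(v-s,r-s)\,ds,\qquad\tilde E_b(v,r)=\int_0^\infty2e^{-2s}q(v-s,r)\,ds.
\end{equation}
So, as distributions,
\begin{equation}\label{qE}
q=(1+\partial_v+\partial_r)\tilde E_a=(1+\tfrac12\partial_v)\tilde E_b.
\end{equation}
Thus $\Delta=\tilde E_b-2\tilde E_a$ satisfies
$$(2+\partial_v)\Delta=2(\partial_r-1)\tilde E_a,\qquad(1+\partial_v+\partial_r)\Delta=(\partial_r-1)\tilde E_b.$$
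For $S>0$ it follows that
\begin{align}
\Delta(v,r)&=2\int_0^Se^{-2s}(\partial_r-1)\tilde E_a(v-s,r)\,ds+e^{-2S}\Delta(v-S,r),\label{atob}\\
\Delta(v,r)&=\int_0^Se^{-s}(\partial_r-1)\tilde E_b(v-s,r-s)\,ds+e^{-S}\Delta(v-S,r-S).\label{btoa}
\end{align}
Both identities are to be integrated against a smooth function of $r$.

\section{(a) $\Leftrightarrow$ (b) $\Leftrightarrow$ (c) in the mean}

For $T\ge4$ let $\langle E\rangle_n(X,T)$ be the supremum of $|\iint\Psi\tilde E\,dv\,dr|$. Here $\Psi$ runs over the smooth functions supported in $|v-\log X|\le\log2$, $|r-L|\le\log2$ whose derivatives of orders $0$ to $n$ are bounded by $1$. Define $\langle q\rangle_n$ in the same way. We say that a statement holds \emph{in the mean} if, for some $n$, it holds with $\langle E_i\rangle_n$ in place of $E_i$. Put
$$\lambda(y)=\min(y^{2/3},y^{-1/3}),\qquad\lambda_1(y)=\min(y,1/y)^{1/4}.$$

\begin{thm}\label{mean}
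For every $n$ there is an $n'$ such that, for $i,j\in\{a,b,c\}$, $X>0$ and $T\ge4$,
$$\langle E_j\rangle_{n'}(X,T)\ll_n\sup_{x>0,\ t\ge4}\lambda_1(x/X)\,\lambda(t/T)\,\langle E_i\rangle_n(x,t)+T^{-2/3}.$$
\end{thm}

Proof: Both weights satisfy $\lambda(y)\lambda(y')\le\lambda(yy')$, and $\lambda(t/T)t^{-2/3}\le T^{-2/3}$. So inequalities of this shape can be composed, and it suffices to pass from each $E_i$ to $q$ and back.

For $E_a$ and $E_b$ this is done by (\ref{qE}) and (\ref{Eq}). In the formula for $\tilde E_a$, the part with $Te^{-s}<4$ is $O(1/T)$, and the rest is acceptable because $\frac14+\frac23<1$.

For $E_c$ we use one observation. Put $y=e^r/T$. Suppose that a test function and its derivatives up to order $n$ are $\ll e^{-|v-\log X|}\min(y,1/y)$. A partition of unity then bounds its integral over $e^r\ge4$ by the weighted supremum, plus $O(1/T)$ for the cells with $e^r\le8$.

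\emph{From $E_c$ to $q$.} Let $\Psi^*=\Psi-\frac14\partial_v^2\Psi$. By (\ref{qR}),
$$\iint\Psi q=\iint\Psi^*\bar q=\int dv\int_0^\infty\frac1Tp\Big(v,\frac tT\Big)dR(v,t)+O(L^3/T),$$
where
$$p(v,y)=\frac4{y^2}\int_{1/2}^2\Psi^*(v,L-\log z)(1-\cos yz)\frac{dz}{z^2}.$$
If enough derivatives of $\Psi$ are bounded, then $(y\partial_y)^l\partial_v^mp\ll\min(1,y^{-2})$ for $l,m\le n+1$. Integrate by parts in $t$ and use (\ref{R}). Up to $O(L^4/T)$, we get the integral of $\tilde E_c$ against $-y^2\partial_yp/2\pi$. The observation applies.

\emph{From $q$ to $E_c$.} Let $\phi(v,t)=2\pi\int_t^\infty\Psi(v,\log s)s^{-2}ds$. By (\ref{R}),
$$\iint\Psi\tilde E_c=\int dv\int_0^\infty\phi(v,t)\,dR(v,t)+O(L^3/T).$$
In (\ref{invert}) we have $k=T^2k_1(v,z)$, where $z=\delta T=1/y$. If enough derivatives of $\Psi$ are bounded, then $(z\partial_z)^l\partial_v^mk_1\ll(1+z)^{-5}$ for $l,m\le n$. By (\ref{qR}) we get, up to $O(L^3/T)$, the integral of $q$ against $\frac12z^2\bar k_1(v,z)$. The observation applies again, and the theorem follows.

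\begin{cor}
Assume RH. In the mean, (a), (b) and (c) are equivalent. If one of them holds, then for each $j$ and each $(X,T)$ in the range there are $X'\sim X$ and $T'\sim T$ with $E_j(X',T')=o(1)$.
\end{cor}

Proof: By Lemma \ref{trivial}, restricting $x/X$ and $t/T$ to $[L^{-12},L^{12}]$ changes the supremum by $O(1/L)$. This gives the equivalence. Next take $\Psi\ge0$ with arbitrarily small fixed support. The functions $E_a,E_b$ are continuous, and $E_c$ has jumps of size $O(L^2/T)$. So each takes a value within $o(1)$ of its $\Psi$-average on that support.

\medskip
The same identities sharpen Chan's pointwise theorems, with no upper limit on $X$. For instance, his conclusion $O(L^{-1})$ needs only $O(L^{-3})$. From (c) to (b) the square root is due to \cite{LPZ}, and only the logarithmic factors are at issue.

\begin{thm}\label{point}
Fix $\beta>0$. Let $T$ be large, $L^{-\beta}\le\omega\le1$ and $H=(L^2/\omega)^2$. Let $\{i,j\}$ be $\{a,b\}$ or $\{b,c\}$. If $|E_i(x,t)|\le\omega^2/L$ whenever $x/X$ and $t/T$ lie in $[1/H,H]$, then $E_j(X,T)\ll_\beta\omega$.
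\end{thm}

Proof: Put $K=L/\omega$. The hypothesis reads $|E_i|\le L/K^2$, and we want $E_j\ll L/K$.

\emph{Between (a) and (b).} Let $\phi(r)$ be a smooth probability density supported in $T\ll e^r\ll KT$, with $\int|\phi'|\ll K$. By (\ref{atob}) or (\ref{btoa}) with $e^S=KL$,
\begin{equation}\label{smooth}
\int\phi(r)E_j(X',e^r)\,dr\ll L/K\qquad(X'\asymp X).
\end{equation}
For $0<s<h$ we have the identity
$$f(x,h+s)^2+f(x+s,h-s)^2-f(x,h)^2-f(x+s,h)^2=2f(x,s)f(x+h,s).$$
Integrate it over $[0,X]$ and over $[0,X-s]$. With $X^\pm=X\pm h$, this gives
\begin{align*}
2V(X,h)&\le V(X^+,h+s)+V(X^+,h-s)+2V(X^+,s)+O(h^2),\\
2V(X,h)&\ge V(X^-,h+s)+V(X^-,h-s)-2V(X^+,s)-O(h^2).
\end{align*}
Average smoothly over $h/4K\le s\le h/2K$ and apply (\ref{smooth}) to every term on the right. We find $V(X,h)=hX(m_a+O(L/K))$, which settles $j=a$.

For $j=b$, let $\tau=\log(1+\delta)$ and use the same identity at the points $x,xe^\sigma,xe^\tau,xe^{\tau+\sigma}$. The two inequalities then hold for $\int_0^X(P(xe^\tau)-P(x))^2dx$, with $X^\pm=Xe^{\pm\tau}$ and error $O(\tau^2X^2L^2)$. Average over $\sigma\asymp\tau/K$ as before.

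\emph{From (b) to (c).} By (\ref{qE}), $\bar q(u,r)=2\int_0^\infty e^{-2s}\tilde E_b(u+s,r)\,ds$. This is $O(L/K^2)$ for $T/H\le e^r\le TH$, and $O(r^2)$ for all $r\ge\log2$. Let $\phi$ fall smoothly from $1$ to $0$ on $[T,T+T/2K]$, or on $[T-T/2K,T]$. In (\ref{invert}),
$$k(\delta)\ll T^3(1+\delta T)^{-1}(1+\delta T/K)^{-5},$$
so $\int\delta|k|\,d\delta\ll TK$. Now (\ref{qR}) gives $\int\phi\,dR\ll TL/K$; the ranges $\delta T<1/H$ and $\delta T>H$ contribute less. But $\int\phi\,dR=-\int\phi'R\,dt$ is an average of $R$ just above, or just below, $T$. By (\ref{R}), $E_c\ll L/K$.

\emph{From (c) to (b).} Take a smooth even partition $\sum_{l=0}^{l_0}\theta_l^2=1$ with $2^{l_0}\asymp KL$. Let $\theta_0$ be supported in $|t|\ll T$, let $\theta_{l_0}$ be supported in $|t|\gg2^{l_0}T$, and let the others be supported in $|t|\asymp2^lT$. Put
$$G_l(v)=\delta^{-1}\Big|\sum\theta_l(\gamma)a_\delta(\gamma)e^{i\gamma v}\Big|^2,\qquad\nu_l=\frac2\delta\int_0^\infty\theta_l^2|a_\delta|^2dN_0\ll2^{-l}L.$$
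For $l<l_0$ and $|v-u|\le\log H$, Lemma \ref{link} and integration by parts give $\bar G_l(v)=\nu_l+O(L/K^2)$.

Let $I$ be an interval of length at most $1$ within $\log(KL)+1$ of $u$. Take majorants and minorants $\chi$ of $I$ smoothed at scale $\eta=2^{l/2}/K$. Since $\int\chi G_l=\int(\chi-\frac14\chi'')\bar G_l$,
$$\int_I(G_l-\nu_l)\,dv\ll\eta\nu_l+\frac L{\eta K^2}\ll2^{-l/2}\frac LK.$$
For $l=l_0$ the left side is $O(L/K)$ by Lemma \ref{sieve}.

Now let $\chi$ majorize or minorize $2e^{2(v-u)}1_{[u-\log(KL),u]}$, smoothed at scale $1/K$. Integrating Lemma \ref{link} against $\chi-\frac14\chi''$ shows that
$$\int\chi(v)q(v,L)\,dv=\sum_l\int\chi\,(G_l-\nu_l)\,dv+O(KL^4/T).$$
This is $O(L/K)$ by partial integration. Since $q(v,L)+m_b\ge0$, we obtain $E_b\ll L/K$.

\section{(a) $\Leftrightarrow$ (b) $\Leftrightarrow$ (d) in mean square}

The error term in (d) is $E_d=(E_c^2+\frac14(X\partial_XE_c)^2)^{1/2}$. Let $\|G\|_I^2=|I|^{-1}\int_I|G(u)|^2du$, and write $\|E_i(t)\|_I$ for this norm of $u\mapsto E_i(e^u,t)$.

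\begin{thm}\label{square}
Let $i,j\in\{a,b,d\}$, $T\ge4$ and $U\ge1$. For every interval $I$ of length at least $U$,
$$\|E_j(T)\|_I\ll\sup_{t\ge2}\lambda(t/T)\,\|E_i(t)\|_{[0,U]}+\frac{L^2}{U^{1/2}}+\frac{L^3}{T^{1/2}}.$$
\end{thm}

So when $U\ge T$, even a saving of $T^{-1/2+\epsilon}$ is transferred intact.

For an array $c=(c_{nm})_{n\ne m}$, with $\xi=\gamma_n-\gamma_m$, put
$$S_c(u)=\sum_{n\ne m}c_{nm}\frac{2e^{i\xi u}}{2+i\xi},\qquad[c]_U^2=\sum_k\frac1{1+(k/U)^2}\Big(\sum_{\lfloor U\xi\rfloor=k}|c_{nm}|\Big)^2.$$
The norm $[c]_U$ increases with the $|c_{nm}|$. By Lemma \ref{sieve},
\begin{equation}\label{upper}
\|S_c\|_I\ll[c]_U\ll[c]_1.
\end{equation}
For non-negative arrays there is a converse.

\begin{lemma}\label{lower}
If $c_{nm}=c_{mn}\ge0$ and $\sum_{\lfloor\xi\rfloor=k}c_{nm}\le H$ for all $k$, then
$$[c]_U\ll\|S_c\|_{[0,U]}+H/U.$$
\end{lemma}

Proof: The function $G(u)=\sum c_{nm}w(\xi)e^{i\xi u}$ is real and even, $|G|\le G(0)$, and $S_c=G-\frac12G'$. Hence
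$$\int_0^US_c^2=\int_0^U\big(G^2+\tfrac14G'^2\big)+\tfrac12\big(G(0)^2-G(U)^2\big)\ge\frac12\int_{-U}^US_c^2.$$
Moreover $U^{-1}\int_{-U}^U(1-|u|/U)S_c^2\,du$ equals
$$\sum_{n\ne m}\sum_{n'\ne m'}c_{nm}c_{n'm'}\frac{4(4+\xi\xi')}{(4+\xi^2)(4+\xi'^2)}\Big(\frac{\sin(U(\xi-\xi')/2)}{U(\xi-\xi')/2}\Big)^2.$$
The terms with $|\xi-\xi'|\le1/U$ contribute $\gg[c]_U^2$. A negative term has $\xi\xi'<-4$, and so $(\xi-\xi')^2\gg(1+|\xi|)(1+|\xi'|)$. Such terms total $O(H^2/U^2)$. This proves the lemma.

\medskip
Proof of Theorem \ref{square}: Let $c^{(t)}_{nm}=2\pi/t$ if $0<\gamma_n,\gamma_m\le t$, and $0$ otherwise. We compare everything with $\mathcal N(t)=[c^{(t)}]_U$, which counts near-coincidences among differences of ordinates.

Let $E_*=E_c-\frac12X\partial_XE_c$. Then $E_*+m_c$ is given by (\ref{form}) with the $\alpha$ of case $c$ and the $\mu$ of case $b$. As $E_c$ is even in $u$, the square $E_d^2$ is the average of $E_*^2$ at $u$ and $-u$. In particular $E_d\ll L^2$.

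Expand (\ref{form}) and remove the diagonal by Lemma \ref{trivial}(ii). Up to $O(L^4/T)$, the functions $E_*,E_b,E_a$ equal $S_c$ with $c=c^{(T)},c^b,c^a$. Here, for $\gamma=\gamma_n$, $\gamma'=\gamma_m$ and $\delta=1/T$,
$$c^b_{nm}=Ta_\delta(\gamma)\overline{a_\delta(\gamma')},\qquad c^a_{nm}=\frac{2+i\xi}2\,T\int_0^1y^{1+i\xi}a_{\delta/y}(\gamma)\overline{a_{\delta/y}(\gamma')}\,dy.$$

\emph{Bounding $\mathcal N$ by $E_i$.} We claim that, for $T\ge2$,
\begin{equation}\label{Nbound}
\mathcal N(T)\ll\sup_{T\le t\le2T}\|E_i(t)\|_{[0,U]}+L^2U^{-1/2}+L^3T^{-1/2}.
\end{equation}
For $i=d$ this is Lemma \ref{lower}, with $H\ll L^2$.

For $i=b$, Cauchy's inequality gives $\sum_{\lfloor\xi\rfloor=k}|c^b_{nm}|\ll L^2$. Also
$$\big|c^b_{nm}-|c^b_{nm}|\big|\le2T|a_\delta(\gamma)|\,|a_\delta(\gamma)-a_\delta(\gamma')|.$$
By (\ref{abound}), the sum of the left side over $\lfloor\xi\rfloor=k$ is therefore $\ll L^2\min(1,(|k|+1)/T)$. Thus $[c^b-|c^b|]_1\ll L^2T^{-1/2}$. Since $|a_\delta(\gamma)|\gg\delta$ for $|\gamma|\le T$, we have $c^{(T)}\ll|c^b|$. Lemma \ref{lower} applied to $|c^b|$ gives (\ref{Nbound}).

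For $i=a$, apply the same argument to a fixed smooth average of $E_b(\cdot,t)$ over $T\le t\le2T$. By (\ref{atob}) with $S=u$, this average is
$$\ll\int_T^{2T}\Big(|E_a(e^u,t)|+\int_0^ue^{-2s}|E_a(e^{u-s},t)|\,ds\Big)\frac{dt}t+L^2e^{-2u}.$$
Minkowski's inequality gives (\ref{Nbound}).

\emph{Two bounds for the coefficients.} We have
$$|\partial_ya_{\delta/y}(\gamma)|\le\delta/y^2,\qquad|a_{\delta/y}(\gamma)|\le\min\big(\delta/y,\ 2(1+\delta/y)^{1/2}/|\gamma|\big).$$
So one integration by parts yields
\begin{equation}\label{coef1}
c^a_{nm},\ c^b_{nm}\ll\beta(\gamma)+\beta(\gamma'),\qquad\beta(\gamma)=\frac{\log(2+T/|\gamma|)}{T+|\gamma|}.
\end{equation}
Call a pair \emph{close} if $|\xi|\le\frac12\max(|\gamma|,|\gamma'|)$. For close pairs with $|\gamma|,|\gamma'|\ge2T$ we need the stronger bound
\begin{equation}\label{coef2}
c^a_{nm},\ c^b_{nm}\ll T^{1/2}|\gamma|^{-3/2}.
\end{equation}
It is clear for $c^b$. The integral in $c^a$ is
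$$\frac1{\rho\overline{\rho'}}\int_0^1\big((y+\delta)^\rho-y^\rho\big)\big((y+\delta)^{\overline{\rho'}}-y^{\overline{\rho'}}\big)\,dy.$$
The two unmixed products integrate to $O(1/(1+|\xi|))$. With $y=e^z$, a mixed product gives $\int_{-\infty}^0y^{3/2}(y+\delta)^{1/2}e^{i\varphi(z)}dz$, where
$$\varphi'=\xi-\frac{\gamma\delta}{y+\delta},\qquad\varphi''=\frac{\gamma\delta y}{(y+\delta)^2}.$$
Let $g=|\gamma|\delta\ge2$ and $y_0=\min(1,2g/(1+|\xi|))$. For $y_0<y\le1$ we have $|\varphi'|\gg1+|\xi|$, and the first derivative test gives $O(1/(1+|\xi|))$. On each dyadic range of $y\le y_0$, the second derivative test gives $O(yg^{-1/2})$. The total is $O(g^{1/2}/(1+|\xi|))$. The other mixed product is symmetric to this one, so (\ref{coef2}) follows.

\emph{Bounding $E_j$ by $\mathcal N$.} A pair with $\lfloor\xi\rfloor=k$ that is not close has $|\gamma|,|\gamma'|\le2|k|+2$. By (\ref{coef1}), the coefficients of such pairs sum in absolute value to
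$$\ll L\log^2(|k|+2)\log\big(1+(|k|+1)/T\big).$$
So these pairs contribute $O(L^3T^{-1/2})$ to $[c]_1$. So do the pairs with $|\gamma|,|\gamma'|<2$.

Group the remaining pairs by $t/2<\max(|\gamma|,|\gamma'|)\le t$, where $t=2^lT\ge2$. By (\ref{coef1}) and (\ref{coef2}) their coefficients are $\ll t^{-1}\min(2^{3l/4},2^{-l/2})$. Both members of a close pair have the same sign, and the negative pairs mirror the positive ones. Hence, by (\ref{upper}),
$$\|E_j(T)\|_I\ll\sum_{2^lT\ge2}\min(2^{3l/4},2^{-l/2})\,\mathcal N(2^lT)+L^3T^{-1/2}.$$
For $j=d$ this holds too, by (\ref{upper}) on $I$ and on $-I$. Inserting (\ref{Nbound}) completes the proof.

\begin{cor}\label{long}
Assume RH, fix $\kappa>4$, and let $Y=\exp(L^\kappa)$. For the zeros of $\zeta$, the three statements
$$\frac1{\log Y}\int_{T^2}^YE_i(X,T)^2\,\frac{dX}X\to0\quad(T\to\infty),\qquad i=a,b,d,$$
are equivalent. If they hold, then $\|E_j(T)\|_I\to0$ for $j=a,b,c,d$, uniformly over all intervals $I$ of length at least $L^\kappa/2$. Moreover, all but $o(T)$ of the zeros up to height $T$ are then simple.
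\end{cor}

Proof: We first show that $\int_0^{2L}E_i(e^u,T)^2du\ll L^4$. Integrating (\ref{mont}) against a Fej\'er weight shows that $O(t\log t)$ pairs up to height $t$ have $|\gamma-\gamma'|\le1/\log t$. Apply Lemma \ref{sieve} with $U=L$. On any interval of length $2L$, the functions
$$T^{-1}\Big|\sum_{0<\gamma\le T}e^{i\gamma v}\Big|^2\qquad\text{and}\qquad\delta^{-1}\Big|\sum a_\delta(\gamma)e^{i\gamma v}\Big|^2\quad(1/T\ll\delta\le1)$$
then have mean $O(L)$. By (\ref{form}) and (\ref{SVineq}), so do $E_a+m_a$, $E_b+m_b$ and $E_*+m_c$. These are non-negative and $O(L^2)$, which proves the bound.

Now use Theorem \ref{square} with $U=L^\kappa/2$. The values $t/T\notin[L^{-12},L^{12}]$ contribute $o(1)$ trivially. For the others, $\|E_i(t)\|_{[0,U]}=o(1)$ by the hypothesis and the bound just proved. Finally, the number of pairs $n\ne m$ with $0<\gamma_n=\gamma_m\le T$ is at most $T\mathcal N(T)$, and this is $o(T)$ by (\ref{Nbound}).

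\medskip
Exceptional $X$ cannot be avoided here. By Dirichlet's approximation theorem, $F(X,T)\gg TL^2$ for arbitrarily large $X$.

\section{Preparation for the independence of (a), (b), (c)}

Call an admissible sequence \emph{regular} if, for every $A$, as $T\to\infty$,
\begin{equation}\label{reg}
\int_u^{u+1}\Big|\int_0^Te^{isv}\,d(N-N_0)(s)\Big|^2dv=o(TL^2)\quad\text{uniformly for }|u|\le AL.
\end{equation}
Under RH and the Strong Pair Correlation Conjecture the zeros of $\zeta$ are regular. For $|u|\ge L^{1/4}$ this follows from $F\ll TL$. For smaller $u$, integrate by parts and use Plancherel's theorem with Selberg's bound $\int_0^T(N-N_0)^2ds\ll T\log L$ from \cite{S}.

Let $W(v,s)$ be real, smooth and compactly supported in $\mathbb R\times(0,\infty)$. Put
$$\mathcal Q(v,\delta)=\frac2\delta\int_0^\infty W(v,s)b_\delta(s)^2ds=\frac4\delta\int_0^\infty W(v,s)\frac{1-\cos\delta s}{s^2}\,ds.$$
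For $X,T>0$, with $\mu$ and $\delta$ as in the corresponding case of (\ref{form}), define
$$\mathcal E_j(X,T)=\int\mathcal Q(v,\delta)\,d\mu\quad(j=a,b),\qquad\mathcal E_c(X,T)=\frac{2\pi}T\int\!\!\int_0^TW(v,s)\,ds\,d\mu.$$
These will be the changes in $E_j$ caused by moving the ordinates.

\begin{lemma}\label{shape}
For $i\in\{a,b,c\}$ and $\epsilon>0$ there is a $W$ with $\mathcal E_i(1,1)=1$ and $|\mathcal E_j|\le\epsilon$ everywhere for both $j\ne i$. It can be taken to be a finite sum $\sum_l\chi_l(v)\theta_l(s)^2$, with real, smooth, compactly supported factors.
\end{lemma}

Proof: We have $\mathcal E_j\ll\sup|W|$. Any $W$ is a uniform limit of finite sums of products $\chi(v)\phi(s)$, and $4\phi=(\theta+\phi)^2-(\theta-\phi)^2$ if $\theta=1$ on the support of $\phi$. So the last assertion costs nothing. It suffices to find $W$, depending on a large $K$, with $|\mathcal E_i(1,1)|\gg1$ and $\mathcal E_j\ll K^{-1/2}$.

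Fix non-negative bump functions $\chi$ on $[-1,1]$ and $\theta$ on $[1,2]$, with $\chi(0)>0$.

For $i=c$ take $W=K\chi(v)s^2\chi'(K(s-1))$. Integration by parts gives $\mathcal Q\ll1/K$, while $\int_0^1W\,ds=\chi(v)(\chi(0)+O(1/K))$.

For the other cases consider, with $r\asymp1$,
$$W_r=K\chi(v)\cos(rs)(s/K)^2\theta(s/K).$$
Let $\Theta(y)=\int\theta(z)\cos(yz)\,dz$. Then
$$\mathcal Q=\frac{2\chi(v)}\delta\big(2\Theta(Kr)-\Theta(K(r-\delta))-\Theta(K(r+\delta))\big).$$
Thus $\mathcal Q\ll(1+K|\delta-r|)^{-2}+K^{-2}$, and $\mathcal Q=-2\chi(v)\Theta(0)/r+O(K^{-2})$ at $\delta=r$. Also $T^{-1}\int_0^TW_r\,ds$ vanishes for $T<K$. For $T\ge K$ it equals
$$\frac{K\chi(v)}{Tr}\sin(rT)(T/K)^2\theta(T/K)+O(1/K).$$

For $i=a$ take $W=W_r$ with $r=e^{-v}$. In $\mathcal E_a(1,1)$ we have $\delta=r$ for all $v$, so $|\mathcal E_a(1,1)|\gg1$. In $\mathcal E_b$ the value of $\delta$ is fixed, so $\mathcal E_b\ll1/K$. One integration by parts in $v$ gives $\mathcal E_c\ll1/K$.

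For $i=b$ take $W=K^{1/2}\sin(K^{1/2}v)W_1$. The end point $v=0$ gives $\mathcal E_b(1,1)\to4\chi(0)\Theta(0)$. In $\mathcal E_a$ the value of $\delta$ moves with $v$, so $\mathcal E_a\ll K^{1/2}/K$. Two integrations by parts in $v$ give $\mathcal E_c\ll K^{-1/2}$.

\medskip
We shall move the ordinates at random, and need to know that expectations suffice. Let $(g_n)_{n\ge1}$ be centred and jointly Gaussian, with covariance matrix at most twice the identity. Let $\epsilon_n$ be odd functions, uniformly bounded along with their first derivatives. Put $g_{-n}=-g_n$, $\epsilon_{-n}=\epsilon_n$ and $\gamma_n^*=\gamma_n+\epsilon_n(g_n)$. Write $E_j^*$ for the errors of the new sequence.

For $T$ in a dyadic range, keep only the $n$ with $|\gamma_n|$ in a fixed interval, called the \emph{window}. It should contain $[TL^{-20},TL^{20}]$ and lie in $[TL^{-22},TL^{22}]$. Restrict $\mu$ to $|v-u|\le20\log L$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Put
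$$y_n=\alpha(v,\gamma_n)e^{i\gamma_nv},\qquad Z=\Big\|\sum_ny_ne^{iv\epsilon_n(g_n)}\Big\|.$$

\begin{lemma}\label{conc}
Almost surely $E_j^*+m_j=\E Z^2+o(1)$ as $T\to\infty$, uniformly for $L\le u\le L^2$.
\end{lemma}

Proof: The truncations cost $o(1)$ by Lemma \ref{trivial}. Replacing $\alpha(v,\gamma_n^*)$ by $\alpha(v,\gamma_n)$ changes the sum by $T^{-1/2}L^{O(1)}$, by (\ref{abound}); for $j=c$ only $O(L)$ terms change. So $E_j^*+m_j=Z^2+o(1)$, and $Z\ll L$.

We have $\alpha,\partial_v\alpha\ll T^{-1/2}L^{O(1)}$. Differentiate the terms of the sum with respect to the $g_n$. By integration by parts in $v$, the inner products of these derivatives are $\ll T^{-1}L^{O(1)}/(1+|\gamma_n-\gamma_m|)$. Hence $Z$ is Lipschitz in $(g_n)$ with constant $\eta=T^{-1/2}L^{O(1)}$.

Gaussian concentration \cite{Le} states that $|Z-\E Z|>y$ has probability at most $2\exp(-y^2/4\eta^2)$. So $Z^2=\E Z^2+O(T^{-1/5})$ outside an event of probability $\exp(-T^{1/3})$. The sum has $T^{1+o(1)}$ terms, so it is enough to check $T^{O(1)}$ points $(u,T)$ in each dyadic range. The Borel--Cantelli lemma finishes the proof.

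\begin{lemma}\label{exist}
There is a regular sequence that satisfies (a), (b) and (c).
\end{lemma}

Proof: Let $N_0(\gamma_n)=n$, and take $\gamma_n^*=\gamma_n+\arctan g_n$ with independent standard $g_n$. The density of $\arctan g_n$ is smooth and compactly supported. So $\Phi(v)=\E e^{iv\arctan g_n}\ll(1+|v|)^{-10}$. By Lemma \ref{trivial},
$$\E Z^2=\sum\|y_n\|^2+o(1)=m_j+o(1).$$
Thus (a), (b), (c) hold almost surely.

In (\ref{reg}) we may replace the condition $\gamma_n^*\le T$ by $\gamma_n\le T$, since this affects $O(L)$ terms. The inner integral then has variance at most $N(T)$, where $N$ counts the $\gamma_n$. Its mean is
$$\Phi(v)\int_0^Te^{isv}d(N-N_0)+(\Phi(v)-1)\int_0^Te^{isv}dN_0.$$
As $N-N_0\ll1$, the square of the first term has integral $O(T)$, by parts and Plancherel's theorem. The second term is $O(L)$. So the left side of (\ref{reg}) has expectation $O(TL)$. Its square root is Lipschitz in $(g_n)$ with constant $L^{O(1)}$. Concentration as in Lemma \ref{conc} gives regularity almost surely.

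\section{Proof of the independence of (a), (b), (c)}

\begin{thm}\label{indep}
Let $(\gamma_n)$ be regular, and let $\mathcal S\subseteq\{a,b,c\}$. Put $d_n=(\log\gamma_n)^{-3/2}\log\log\gamma_n$ if $\gamma_n\ge100$, and $d_n=0$ otherwise. There is an admissible sequence with $|\gamma_n^*-\gamma_n|\le d_n$ such that

(i) every statement in $\mathcal S$ fails for $(\gamma_n^*)$;

(ii) every statement outside $\mathcal S$ that holds for $(\gamma_n)$ also holds for $(\gamma_n^*)$.

\noindent In particular, all eight combinations of truth values of (a), (b), (c) occur among admissible sequences.
\end{thm}

Proof: The last assertion follows from the others and Lemma \ref{exist}. We may suppose that $\mathcal S$ is not empty.

\emph{The construction.} Let $i_1,i_2,\dots$ run through $\mathcal S$, taking each value infinitely often. Let $W_k=\sum_l\chi_l\theta_l^2$ come from Lemma \ref{shape} with $i=i_k$ and $\epsilon=1/k$. Let $J_k\subset(0,\infty)$ be a compact interval containing the supports of the $\theta_l$.

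Take a rapidly increasing sequence $T_k$, and put $v_k=2\log T_k$. The $k$th \emph{block} consists of the $n\ge1$ with $\gamma_n\in T_kJ_k$. For $n,m$ in this block put
$$k_{nm}=\frac{\eta_k}{\log T_k}\sum_l\theta_l\Big(\frac{\gamma_n}{T_k}\Big)\theta_l\Big(\frac{\gamma_m}{T_k}\Big)\int\chi_l(y-v_k)\cos((\gamma_n-\gamma_m)y)\,dy,$$
where $\eta_k=\pi e(\log\log T_k)^{-2}$. Put $k_{nm}=0$ for all other pairs.

We work in the range $L\le u\le AL$, and constants may depend on $A$ and $W_k$. Each error that involves the $k$th block tends to zero as $T_k\to\infty$ with $k$ and $A$ fixed. We choose $T_k$ so large that all of them are below $1/k$ when $A\le k$. We also arrange that a window meets at most one block, and then contains it.

By Lemma \ref{sieve}, the $k$th block of the matrix $(k_{nm})$ has operator norm $O(\eta_k)$. Its entries satisfy
\begin{equation}\label{entries}
k_{nm}\ll\frac{\eta_k}{(1+|\gamma_n-\gamma_m|)^2\log T_k}.
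\end{equation}
So, for any signs $\sigma_k$, there are standard Gaussians $g_n$ with $\E g_ng_m=\sigma_kk_{nm}$ for $n\ne m$ in the $k$th block, and with no other correlations. Their covariance matrix is at most twice the identity. Set
$$\gamma_n^*=\gamma_n+d_n\sin g_n.$$
By Lemma \ref{conc} it remains to compute $\E Z^2$. Write $\E Z^2=\mathcal A+\mathcal B$, where $\mathcal A$ is the value for independent $g_n$. It does not depend on the signs.

\emph{The term $\mathcal A$.} Let $\Phi(z)=\E e^{iz\sin g_1}$ and $z=uL^{-3/2}\log L$, so that $z\ll L^{-1/2}\log L$. The function $\Phi$ is real and even, and all its derivatives are bounded by $1$. Put $d_{-n}=d_n$. In the window, $d_nu=z(1+O(L^{-1}\log L))$.

Expand $\Phi(d_nv)-\Phi(z)$ in powers of $v-u$. The first two coefficients are $O(L^{-2}\log^3L)$, and the $m$th is at most $d_n^m/m!$. Lemma \ref{trivial}(i) therefore gives
$$\Big\|\sum\Phi(d_nv)y_n\Big\|=\Phi(z)\Big\|\sum y_n\Big\|+O(L^{-0.9}).$$
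The variances of the single terms add $(1-\Phi(z)^2)\sum\|y_n\|^2+o(1)$. The covariances between $n$ and $-n$ carry the factor $e^{2i\gamma_nv}$, and they add $o(1)$ after integration by parts. If statement $(j)$ holds for $(\gamma_n)$, then in its range both $\|\sum y_n\|^2$ and $\sum\|y_n\|^2$ are $m_j+o(1)$. In that case
\begin{equation}\label{A}
\mathcal A=m_j+o(1).
\end{equation}

\emph{The term $\mathcal B$.} It vanishes unless the window contains a block, say the $k$th. Then $\log T_k\sim L$, and we claim that
\begin{equation}\label{B}
\mathcal B=\sigma_k\,\mathcal E_j(X/T_k^2,\,T/T_k)+o(1),
\end{equation}
with $\mathcal E_j$ formed from $W_k$.

For standard Gaussians $g,g'$ with correlation $\varrho$, the derivative of $\E\phi_1(g)\phi_2(g')$ in $\varrho$ is $\E\phi_1'(g)\phi_2'(g')$. So the covariance is
$$\varrho\,\E\phi_1'\,\E\phi_2'+O(\varrho^2\sup|\phi_1''|\sup|\phi_2''|).$$
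For $\phi(g)=e^{id_nv\sin g}$ we have $\E\phi'=ize^{-1/2}(1+O(L^{-0.9}))$ and $\phi''\ll z$. By (\ref{entries}) and $\sum\|y_n\|^2\ll L$, the error terms total $o(1)$, and the terms with $|n|=|m|$ may be added. Thus
$$\mathcal B=\frac{\sigma_kz^2}e\int\sum_{n,m}\sgn(nm)\,k_{|n||m|}\,y_n\overline{y_m}\,d\mu+o(1).$$
The double sum equals
$$\frac{\eta_k}{2\log T_k}\sum_l\sum_\pm\int\chi_l(y-v_k)\,|S_l^\pm(v,y)|^2dy,$$
where
$$S_l^\pm(v,y)=\sum_n\sgn(n)\,\theta_l(|\gamma_n|/T_k)\,\alpha(v,\gamma_n)\,e^{i\gamma_nv\mp i|\gamma_n|y}.$$

Fix $v$. The function $\theta_l(s/T_k)\alpha(v,\pm s)$ is a sum of at most two terms $G(s)e^{is\tau}$, with $|\tau|\le T^{-1}L^{O(1)}$ and $G$ of total variation $O(T_k^{-1/2})$. This is immediate if $j=c$ or $\delta T_k\le1$. Otherwise split $a_\delta$ into $(1+\delta)^\rho/\rho$ and $-1/\rho$.

By regularity and partial summation, replacing $dN$ by $dN_0$ changes $S_l^\pm$ by $o(L)$ in $L^2(dy)$, over the support of $\chi_l(y-v_k)$. After this replacement, each sign of $n$ gives a Fourier transform evaluated at $v-y$ or at $v+y$. Its $L^2$ norm is $O(L)$. At a frequency $\omega$ with $|\omega|\ge T^{-1/2}$ it is $O(LT_k^{-1/2}/|\omega|)$. Hence only the part with $|v-y|\le T^{-1/2}$ matters. Plancherel's theorem and $N_0'\sim L/2\pi$ give
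$$\int\chi_l(y-v_k)|S_l^\pm|^2dy=\frac{L^2}{2\pi}\chi_l(v-v_k)\int_0^\infty\theta_l(s/T_k)^2|\alpha(v,\pm s)|^2ds+o(L^2).$$
Therefore
$$\mathcal B=\sigma_k\frac{\eta_kz^2L}{4\pi e}\Big(\int\!\!\int_{-\infty}^\infty W_k\Big(v-v_k,\frac{|s|}{T_k}\Big)|\alpha(v,s)|^2ds\,d\mu+o(1)\Big)+o(1).$$
The factor $\eta_kz^2L/4\pi e$ is bounded. When the integral is non-zero we have $u\sim2L$, and then the factor is $1+o(1)$. Replacing $|a_\delta|$ by $|b_\delta|$ and rescaling $s$ proves (\ref{B}).

\emph{Conclusion.} Suppose that $j\notin\mathcal S$ and that $(j)$ holds for $(\gamma_n)$. Then $|\mathcal E_j|\le1/k$ in (\ref{B}). By (\ref{A}) and Lemma \ref{conc}, statement $(j)$ holds almost surely for $(\gamma_n^*)$.

On the other hand, for $j=i_k$ and $(X,T)=(T_k^2,T_k)$ we have $\mathcal B=\sigma_k+o(1)$. Choose $\sigma_k$ so that $\sigma_k(\mathcal A-m_j)\ge0$ at this point. Then almost surely
$$|E^*_{i_k}(T_k^2,T_k)|\ge1+o(1).$$
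So every statement in $\mathcal S$ fails, and the theorem is proved.

\end{document}
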